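\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^N}
\newcommand{\Hs}{\dot H^s(\mathbb R^N)}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\bf Step #1:}\ }

\begin{document}

\title[Two solutions of fractional Hardy-Sobolev equations]
{A short proof of multiplicity for nonhomogeneous\\ fractional Hardy-Sobolev equations}
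\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, Hardy-Sobolev equations, positive solutions,
contraction principle, localization formula, mountain pass.}

\begin{abstract}
We give a short proof of the theorem of Bhakta, Chakraborty and Pucci on the
existence of two positive solutions of
\[
(-\Delta)^s u-\ga\frac{u}{|x|^{2s}}
=K(x)\frac{|u|^{2^*_s(t)-2}u}{|x|^t}+f\quad\mbox{in }\Rn,\qquad u\in\Hs,
\]
for the full range of parameters and with the same explicit bound on $f$. The
first solution is the fixed point of a contraction. The second is the weak limit
of a mountain pass sequence, and one inequality for weakly null sequences shows
that it differs from the first. The proof uses no profile decomposition, no
concentration-compactness principle and no Palais-Smale condition.

\medskip
\noindent{\bf 2020 MSC:} 35R11, 35A15, 35B33, 35J61
\end{abstract}

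\maketitle

\section{Introduction}

We are concerned with positive solutions of
\begin{equation}\tag{$E^{\ga}_{K,t,f}$}\label{P}
(-\Delta)^s u-\ga\frac{u}{|x|^{2s}}
=K(x)\frac{|u|^{2^*_s(t)-2}u}{|x|^t}+f\quad\mbox{in }\Rn,\qquad u\in\Hs.
\end{equation}
The parameters satisfy $0<s<1$, $0\le t<2s<N$ and $0<\ga<\ga_{N,s}$, and
\[
2^*_s(t):=\frac{2(N-t)}{N-2s},\qquad 2^*_s:=2^*_s(0),\qquad
\ga_{N,s}:=2^{2s}\frac{\Gamma^2(\frac{N+2s}{4})}{\Gamma^2(\frac{N-2s}{4})}.
\]
The Hilbert space $\Hs$ consists of the functions in $L^{2^*_s}(\Rn)$ which have
finite norm for the inner product
\[
\langle u,v\rangle_{\dot H^s}:=\frac{C_{N,s}}2\iint_{\R^{2N}}
\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\dd x\dd y,\qquad
C_{N,s}:=\frac{4^s\Gamma(\frac N2+s)}{\pi^{N/2}|\Gamma(-s)|}.
\]
We make the following hypotheses on the data.
\begin{enumerate}
\item[${\bf (K)}$] {\it $K$ is continuous and positive on $\Rn$, $K(0)=1$, and
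$K(x)\to1$ as $|x|\to\infty$.}
\item[${\bf (F)}$] {\it $f\in\Hs'$, $f\neq0$, and $f(\phi)\ge0$ for every
nonnegative $\phi\in\Hs$.}
\end{enumerate}
By the Hardy inequality
$\ga_{N,s}\int_{\Rn}u^2|x|^{-2s}\dd x\le\|u\|_{\dot H^s}^2$ (see \cite{FLS}),
the form
\[
\langle u,v\rangle_\ga:=\langle u,v\rangle_{\dot H^s}
-\ga\int_{\Rn}\frac{uv}{|x|^{2s}}\dd x
\]
is an inner product on $\Hs$, and its norm satisfies
\begin{equation}\label{equiv}
\sqrt{1-\ga/\ga_{N,s}}\;\|u\|_{\dot H^s}\le\|u\|_\ga\le\|u\|_{\dot H^s}.
\end{equation}
The Sobolev and Hardy-Sobolev constants
\begin{equation}\label{const}
S:=\inf_{u\in\Hs\setminus\{0\}}\frac{\|u\|_{\dot H^s}^2}{\|u\|_{L^{2^*_s}}^2},
\qquad
S_{\ga,t,s}:=\inf_{u\in\Hs\setminus\{0\}}
\frac{\|u\|_\ga^2}{\big(\int_{\Rn}|u|^{2^*_s(t)}|x|^{-t}\dd x\big)^{2/2^*_s(t)}}
\end{equation}
are positive, and $S_{\ga,t,s}$ has a nonnegative minimizer (see \cite{GS}).

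\begin{definition}
A function $u\in\Hs$ with $u>0$ in $\Rn$ is a {\em positive solution} of
\eqref{P} when
\[
\langle u,\phi\rangle_\ga
=\int_{\Rn}K(x)\frac{u^{2^*_s(t)-1}\phi}{|x|^t}\dd x+f(\phi)
\quad\mbox{for all }\phi\in\Hs.
\]
\end{definition}

In the local case $s=1$, Tarantello \cite{Ta} found two solutions of the
nonhomogeneous critical Dirichlet problem with $\ga=t=0$ and $K\equiv1$. For a
nonhomogeneous equation in $\Rn$ with a Hardy term, see \cite{Ki}. The
homogeneous equation with a Hardy term and a variable coefficient is studied in
\cite{AFP,Sm} for $s=1$ and in \cite{AABL} for $s<1$.

In the nonlocal case, Bhakta and Pucci \cite{BP} considered \eqref{P} with
$\ga=t=0$, and Bhakta, Chakraborty and Pucci \cite{BCP} obtained two positive
solutions for $\ga>0$. The proof in \cite{BCP} rests on a decomposition of
arbitrary Palais-Smale sequences into bubbles, which are of two kinds when $t=0$.
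The decomposition is used for both solutions. Recently Biswas, Chakraborty and
Mukherjee \cite{BCM} treated the fractional $p$-Laplacian with $K\equiv1$, again
through such a decomposition. Our purpose is to prove the main theorem of
\cite{BCP} directly. It reads as follows.

\begin{theorem}\label{main}
Let ${\bf (K)}$ and ${\bf (F)}$ hold, let $K\ge1$ in $\Rn$, and suppose that
\begin{equation}\label{small}
\|f\|_{(\dot H^s)'}<C_t\sqrt{1-\frac{\ga}{\ga_{N,s}}}\;
S_{\ga,t,s}^{\frac{N-t}{4s-2t}},\qquad
C_t:=\frac{4s-2t}{N-2t+2s}
\Big((2^*_s(t)-1)\|K\|_{L^\infty}\Big)^{-\frac{N-2s}{4s-2t}}.
\end{equation}
Then \eqref{P} has a positive solution. It has at least two positive solutions
in each of the cases
\begin{enumerate}
\item[$(i)$] $t>0$;
\item[$(ii)$] $t=0$ and
$\|K\|_{L^\infty}\le\big(S/S_{\ga,0,s}\big)^{\frac{N}{N-2s}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem~1.1]{BCP} the inequality in $(ii)$ is strict. The proof below
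covers the case of equality as well.
\end{remark}

Two observations shorten the argument. First, the constant in \eqref{small} is
exactly what is needed to solve \eqref{P} by the contraction principle in a ball.
So the first solution $u$ requires no compactness, and the same Lipschitz bound
gives the mountain pass geometry around $u$. This replaces the partition of
$\Hs$, the constrained minimization and the bubble interaction estimates of
\cite[Section~3]{BCP}. Second, the weak limit of a mountain pass sequence is
always a positive solution, so we only have to show that it is not $u$. For this
it suffices to know that $K$ does not lower the constant $S_{\ga,t,s}$ along
weakly null sequences. That is Lemma~\ref{null}, which replaces the decomposition
of \cite[Section~2]{BCP}.

The individual devices are known. Working with the weak limit of a mountain pass
sequence goes back to Brezis and Nirenberg \cite{BN}. Paths from a first solution
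in the direction of an extremal appear in \cite{ABC,Ta}, and our bound on the
mountain pass level is that of \cite[Proposition~3.2]{BCP}, with multiples of the
extremal in place of its dilations. Lemma~\ref{null} relies on the nonlocal IMS
localization formula, suggested by Loss and given in \cite{LY}; see also
\cite[Lemma~3.5]{FLS}. The closest statement we know is Mukherjee's
\cite[Theorem~1.3]{Mu}, where localization yields an inequality of the same type,
also without profile decomposition, for several Hardy poles in a bounded domain
with $K\equiv1$ and $t=0$.

Section~\ref{sec2} contains Lemma~\ref{null}, and Section~\ref{sec3} the proof of
Theorem~\ref{main}. In Appendix~\ref{app} we reprove the existence of a minimizer
for $S_{\ga,t,s}$, so that no concentration analysis enters through a reference.

\medskip
{\bf Notation:} We put $u_\pm:=\max\{\pm u,0\}$ and $B_r:=\{x\in\Rn:|x|<r\}$.
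Integrals without a domain are over $\Rn$, and $C$ denotes positive constants
independent of $n$. We abbreviate
\[
p:=2^*_s(t)>2,\qquad \La:=S_{\ga,t,s},\qquad
A:=\|K\|_{L^\infty}\La^{-p/2},\qquad {\rm d}\nu:=K(x)|x|^{-t}\dd x,
\]
and write $|\cdot|_\nu$ for the norm of $L^p(\nu)$. Thus \eqref{const} gives
\begin{equation}\label{HS}
|u|_\nu^p\le A\|u\|_\ga^p\quad\mbox{for all }u\in\Hs.
\end{equation}

{\bf Standard facts:} We use the following four results.
\begin{enumerate}
\item[(a)] (Rellich; see \cite[Corollary~7.2]{DPV}.) If $u_n\deb u$ in $\Hs$,
then $u_n\to u$ in $L^q_{\rm loc}(\Rn)$ for $1\le q<2^*_s$, and so a.e.\ along a
subsequence.
\item[(b)] (Brezis-Lieb \cite{BL}.) If $(g_n)_n$ is bounded in a space
$L^q(\mu)$, $1<q<\infty$, and $g_n\to g$ a.e., then $g_n\deb g$ in $L^q(\mu)$ and
$\|g_n\|_q^q-\|g_n-g\|_q^q\to\|g\|_q^q$.
\item[(c)] (Mountain pass lemma without compactness \cite[Theorem~2.2]{BN}.) Let
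$I$ be a $C^1$ functional on a Banach space. Suppose that $\|e-u\|>\delta>0$ and
$m:=\inf_{\|w\|=\delta}I(u+w)>\max\{I(u),I(e)\}$. Let $c$ be the infimum, over
continuous paths from $u$ to $e$, of the maximum of $I$ on the path. Then
$c\ge m$, and there is a sequence with $I(u_n)\to c$ and $I'(u_n)\to0$.
\item[(d)] (Riesz potential; see \cite[Chapter~V, \S1]{St}.) If $g$ is bounded
with compact support, the solution $h\in\Hs$ of
$\langle h,\phi\rangle_{\dot H^s}=\int g\phi\dd x$, $\phi\in\Hs$, is a positive
multiple of the continuous function $|x|^{2s-N}*g$.
\end{enumerate}

\section{Weakly null sequences}\label{sec2}

Near $0$ and near infinity $K$ is close to $1$, and the Hardy-Sobolev inequality
applies with almost no loss. In the region between, the Hardy term is negligible
along a weakly null sequence. The next lemma combines these two facts. It is the
only place where $(i)$ or $(ii)$ is needed.

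\begin{lemma}\label{null}
Assume ${\bf (K)}$ and one of the conditions $(i)$, $(ii)$ of Theorem~\ref{main}.
If $v_n\deb0$ in $\Hs$, then
\[
\La\limsup_{n\to\infty}|v_n|_\nu^2\le\limsup_{n\to\infty}\|v_n\|_\ga^2 .
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$. By ${\bf (K)}$, the set $\{K\ge1+\eps\}$ is compact and does not
contain $0$. Choose $\theta\in C_c^\infty(\Rn\setminus\{0\})$ equal to $\pi/2$ on
this set, and put $\chi:=\sin\theta$, $\eta:=\cos\theta$. Then $\chi^2+\eta^2=1$,
the support of $\chi$ is compact in $\Rn\setminus\{0\}$, and $K<1+\eps$ wherever
$\eta\ne0$.

\step{1} We show that $\chi v_n,\eta v_n\in\Hs$ and
\begin{equation}\label{IMS}
\|\chi v_n\|_\ga^2+\|\eta v_n\|_\ga^2=\|v_n\|_\ga^2+o(1).
\end{equation}
Let $k(x,y):=2-2\cos(\theta(x)-\theta(y))$, so that
$0\le k(x,y)\le|\theta(x)-\theta(y)|^2$. For real $a,b$,
\[
\big(\chi(x)a-\chi(y)b\big)^2+\big(\eta(x)a-\eta(y)b\big)^2=(a-b)^2+k(x,y)\,ab .
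\]
Take $a=v_n(x)$, $b=v_n(y)$ and integrate against $|x-y|^{-N-2s}$. The Hardy
terms on the two sides of \eqref{IMS} are equal, so it is enough to show that the
right side of
\[
\iint_{\R^{2N}}\frac{k(x,y)|v_n(x)v_n(y)|}{|x-y|^{N+2s}}\dd x\dd y
\le\int\omega v_n^2\dd x,\qquad
\omega(x):=\int\frac{|\theta(x)-\theta(y)|^2}{|x-y|^{N+2s}}\dd y,
\]
is finite and tends to $0$. (Here we used $2|ab|\le a^2+b^2$ and symmetry.) The
function $\omega$ is bounded, because $|\theta(x)-\theta(y)|\le C\min\{1,|x-y|\}$.
Also $\omega(x)\le C|x|^{-N-2s}$ for large $|x|$, because $\theta$ has compact
support. Hence $\omega\in L^{N/(2s)}(\Rn)$, and by H\"older's inequality
\[
\int\omega v_n^2\dd x\le\|\omega\|_{L^\infty}\|v_n\|_{L^2(B_r)}^2
+\|\omega\|_{L^{N/(2s)}(\Rn\setminus B_r)}\|v_n\|_{L^{2^*_s}}^2 .
\]
Letting $n\to\infty$, using (a), and then $r\to\infty$, we get \eqref{IMS}.

\step{2} We estimate the two pieces by
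\begin{equation}\label{pieces}
\La|\eta v_n|_\nu^2\le(1+\eps)\|\eta v_n\|_\ga^2,\qquad
\La|\chi v_n|_\nu^2\le\|\chi v_n\|_\ga^2+o(1).
\end{equation}
The first bound follows from \eqref{const}, since $K<1+\eps$ where $\eta\neq0$.
If $t>0$, then $p<2^*_s$, and (a) gives $|\chi v_n|_\nu\to0$. If $t=0$, then
$p=2^*_s$ and $(ii)$ says that $\La\|K\|_{L^\infty}^{2/p}\le S$. Therefore
\[
\La|\chi v_n|_\nu^2\le S\|\chi v_n\|_{L^{2^*_s}}^2\le\|\chi v_n\|_{\dot H^s}^2
=\|\chi v_n\|_\ga^2+\ga\int\frac{\chi^2v_n^2}{|x|^{2s}}\dd x,
\]
and the last integral tends to $0$ by (a). This proves \eqref{pieces}.

Finally, apply the triangle inequality in $L^{p/2}(\nu)$ to
$v_n^2=(\chi v_n)^2+(\eta v_n)^2$. With \eqref{pieces} and \eqref{IMS} it gives
\[
\La|v_n|_\nu^2\le\La|\chi v_n|_\nu^2+\La|\eta v_n|_\nu^2
\le(1+\eps)\|v_n\|_\ga^2+o(1).
\]
As $\eps>0$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

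From now on ${\bf (K)}$, ${\bf (F)}$, \eqref{small} and $K\ge1$ are in force. By
\eqref{HS}, the functional
\[
I(u):=\frac12\|u\|_\ga^2-\frac1p\int u_+^p\dd\nu-f(u)
\]
is of class $C^1$ on $\Hs$. Its derivative is
$I'(u)\phi=\langle u-Tu,\phi\rangle_\ga$, where $Tu\in\Hs$ is defined through the
Riesz representation theorem by
\[
\langle Tu,\phi\rangle_\ga=\int u_+^{p-1}\phi\dd\nu+f(\phi)
\quad\mbox{for all }\phi\in\Hs .
\]
So the critical points of $I$ are the fixed points of $T$.

\begin{lemma}\label{pos}
Every critical point $u$ of $I$ is a positive solution of \eqref{P}.
\end{lemma}

\begin{proof}
For any $w\in\Hs$ we have $\langle w_+,w_-\rangle_{\dot H^s}\le0$, the integrand
being nonpositive. Hence
\begin{equation}\label{neg}
\langle w,w_-\rangle_\ga\le-\|w_-\|_\ga^2,\qquad
\langle w,w_-\rangle_{\dot H^s}\le-\|w_-\|_{\dot H^s}^2 .
\end{equation}
Since $u=Tu$, ${\bf (F)}$ gives $\langle u,\phi\rangle_\ga\ge0$ for all
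$\phi\ge0$. The choice $\phi=u_-$ shows that $u\ge0$, and $u\ne0$ because
$f\ne0$. Take $r$ so large that $g:=\ga\min\{u|x|^{-2s},1\}\mathbf 1_{B_r}$ is
nonzero. The function $h$ in (d) is then continuous and positive on $\Rn$. For
$\phi\ge0$,
\[
\langle u-h,\phi\rangle_{\dot H^s}
=\langle u,\phi\rangle_\ga+\int\Big(\frac{\ga u}{|x|^{2s}}-g\Big)\phi\dd x\ge0 .
\]
Taking $\phi=(u-h)_-$ and using \eqref{neg}, we obtain $u\ge h>0$.
\end{proof}

\begin{proposition}\label{first}
There are a critical point $u$ of $I$ and a number $\delta>0$ such that
\begin{equation}\label{geom}
\inf_{\|w\|_\ga=\delta}I(u+w)>I(u).
\end{equation}
\end{proposition}

\begin{proof}
Define $\rho_0>0$ by $(p-1)A\rho_0^{p-2}=1$. Since $p-2=\frac{4s-2t}{N-2s}$,
\[
\rho_0-A\rho_0^{p-1}
=\frac{p-2}{p-1}\big((p-1)\|K\|_{L^\infty}\big)^{-\frac1{p-2}}
\La^{\frac{p}{2(p-2)}}=C_t\La^{\frac{N-t}{4s-2t}} .
\]
By \eqref{equiv} and \eqref{small},
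$\|T0\|_\ga\le(1-\ga/\ga_{N,s})^{-1/2}\|f\|_{(\dot H^s)'}<\rho_0-A\rho_0^{p-1}$.
So we can fix $\rho$ slightly smaller than $\rho_0$ with
\[
A\rho^{p-1}+\|T0\|_\ga<\rho,\qquad \kappa:=(p-1)A\rho^{p-2}<1 .
\]
Let $\mathcal B:=\{v\in\Hs:\|v\|_\ga\le\rho\}$. For $v,w\in\mathcal B$ and
$\phi\in\Hs$, H\"older's inequality and \eqref{HS} give
$\|Tv\|_\ga\le A\rho^{p-1}+\|T0\|_\ga<\rho$ and
\[
|\langle Tv-Tw,\phi\rangle_\ga|
\le(p-1)\int_0^1\!\!\int|\tau v+(1-\tau)w|^{p-2}|v-w||\phi|\dd\nu\dd\tau
\le\kappa\|v-w\|_\ga\|\phi\|_\ga .
\]
Thus $T$ is a contraction of $\mathcal B$. It has a fixed point $u$, and
$\delta:=\rho-\|u\|_\ga>0$. If $\|w\|_\ga=\delta$, the segment from $u$ to $u+w$
lies in $\mathcal B$, and so
\[
I(u+w)-I(u)=\int_0^1\big\langle\tau w-\big(T(u+\tau w)-Tu\big),w\big\rangle_\ga
\dd\tau\ge\frac{1-\kappa}{2}\,\delta^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{second}
Assume $(i)$ or $(ii)$, and let $u$ be as in Proposition~\ref{first}. Then $I$
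has a critical point $v\ne u$.
\end{proposition}

\begin{proof}
There are three steps.

\step{1} We find a number $c$ and a sequence $(u_n)_n$ such that
\begin{equation}\label{level}
I(u_n)\to c,\qquad I'(u_n)\to0,\qquad
0<c-I(u)<\Big(\frac12-\frac1p\Big)\La^{\frac p{p-2}} .
\end{equation}
Let $W\ge0$ satisfy $\int W^p|x|^{-t}\dd x=1$ and $\|W\|_\ga^2=\La$
(Lemma~\ref{extremal}). Since $K\ge1$, we have $|W|_\nu\ge1$. Integrating
$(a+r)^{p-1}>a^{p-1}+r^{p-1}$ over $0<r<b$ gives
\[
(a+b)^p-a^p-pa^{p-1}b>b^p\quad\mbox{for }a,b>0 .
\]
Now $I'(u)W=0$, and $u>0$ by Lemma~\ref{pos}. Hence, for every $\tau>0$,
\begin{align*}
I(u+\tau W)-I(u)
&=\frac{\La\tau^2}2-\frac1p\int\big[(u+\tau W)^p-u^p-pu^{p-1}\tau W\big]\dd\nu\\
&<\frac{\La\tau^2}2-\frac{\tau^p}p
\le\Big(\frac12-\frac1p\Big)\La^{\frac p{p-2}} .
\end{align*}
For large $\tau_0$ the point $e:=u+\tau_0W$ therefore satisfies $I(e)<I(u)$ and
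$\|e-u\|_\ga>\delta$. By \eqref{geom} we may apply (c), which provides $c>I(u)$
and $(u_n)_n$. The upper bound in \eqref{level} holds because $c$ is at most the
maximum of $I$ on the compact segment from $u$ to $e$.

\step{2} We pass to the weak limit. For all $w\in\Hs$,
\begin{equation}\label{id}
I(w)-\frac1pI'(w)w=\Big(\frac12-\frac1p\Big)\|w\|_\ga^2-\Big(1-\frac1p\Big)f(w).
\end{equation}
With $w=u_n$ this gives $\|u_n\|_\ga^2\le C(1+\|u_n\|_\ga)$, so $(u_n)_n$ is
bounded. Along a subsequence, $u_n\deb v$ in $\Hs$ and $u_n\to v$ a.e. By
\eqref{HS} and (b), $(u_n)_+^{p-1}\deb v_+^{p-1}$ in $L^{p/(p-1)}(\nu)$. Thus
$I'(v)\phi=\lim_nI'(u_n)\phi=0$ for all $\phi\in\Hs$, and $v$ is a critical point.

\step{3} We show that $v\ne u$. Otherwise $v_n:=u_n-u\deb0$, and along a
subsequence $\|v_n\|_\ga^2$ has a limit $\ell$. Then
$\|u_n\|_\ga^2\to\|u\|_\ga^2+\ell$ and $f(u_n)\to f(u)$. Subtracting \eqref{id}
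for $u$ from \eqref{id} for $u_n$, we get $c-I(u)=(\frac12-\frac1p)\ell$. So
\eqref{level} means that
\begin{equation}\label{ell}
0<\ell<\La^{\frac p{p-2}} .
\end{equation}
On the other hand, subtract $I'(u)u=0$ from $I'(u_n)u_n=o(1)$. Using in turn (b),
the pointwise bound $|(u_n)_+-u|\le|v_n|$ and Lemma~\ref{null}, we find
\[
\ell=\lim_{n\to\infty}\int\big[(u_n)_+^p-u^p\big]\dd\nu
=\lim_{n\to\infty}|(u_n)_+-u|_\nu^p
\le\limsup_{n\to\infty}|v_n|_\nu^p\le(\ell/\La)^{p/2}.
\]
As $\ell>0$, this gives $\ell\ge\La^{p/(p-2)}$, contrary to \eqref{ell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{first} gives one critical point of $I$. Under $(i)$ or $(ii)$,
Proposition~\ref{second} gives another. By Lemma~\ref{pos}, each is a positive
solution of \eqref{P}.
\end{proof}

\appendix
\section{}\label{app}

The next lemma is contained in \cite[Theorem~1.1]{GS} and is also used in
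\cite{BCP}. We prove it by the rearrangement method of Lieb \cite{Li}.

\begin{lemma}\label{extremal}
There is a nonnegative $W\in\Hs$ with $\int W^p|x|^{-t}\dd x=1$ and
$\|W\|_\ga^2=\La$.
\end{lemma}

\begin{proof}
Symmetric decreasing rearrangement does not increase $\|w\|_{\dot H^s}$
\cite[Theorem~A.1]{FS}, and it does not decrease $\int w^2|x|^{-2s}\dd x$ or
$\int|w|^p|x|^{-t}\dd x$ \cite[Theorem~3.4]{LL}. So there are nonnegative, radial,
nonincreasing functions $w_n$ with $\int w_n^p|x|^{-t}\dd x=1$ and
$\|w_n\|_\ga^2\to\La$. Put $\alpha:=(N-2s)/2$. Since $\alpha(p-2)=2s-t$, the Hardy
inequality and \eqref{equiv} give
\[
1=\int\big(|x|^\alpha w_n\big)^{p-2}\frac{w_n^2}{|x|^{2s}}\dd x
\le C\sup_{x\ne0}\big(|x|^\alpha w_n(x)\big)^{p-2}.
\]
Hence there are $b>0$ and points $x_n\neq0$ with $|x_n|^\alpha w_n(x_n)\ge b$.
Replace $w_n$ by $|x_n|^\alpha w_n(|x_n|\,\cdot)$. This changes neither
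$\|w_n\|_\ga$ nor the normalization, and now $w_n\ge b$ on $B_1$. Along a
subsequence $w_n\deb W$ in $\Hs$ and $w_n\to W$ a.e. Thus $W\geq0$ and
$a:=\int W^p|x|^{-t}\dd x\in(0,1]$. By \eqref{const} and (b),
\[
\La=\|W\|_\ga^2+\lim_{n\to\infty}\|w_n-W\|_\ga^2
\ge\La\big(a^{2/p}+(1-a)^{2/p}\big).
\]
Since $2/p<1$, this forces $a=1$, and then $\|W\|_\ga^2=\La$.
\end{proof}

\end{document}
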